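\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Nodal intersections of Eisenstein series]{Nodal intersections of Eisenstein series on arbitrary Schottky surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobson and Naud proved that on a Schottky surface whose limit set has dimension $\delta<1/2$, the real Eisenstein series of frequency $\lambda$ has $\asymp\lambda$ zeros on any geodesic segment satisfying a non-symmetry condition. We remove both hypotheses. More generally, for every $\delta<1$ and every direction at infinity, we determine exactly which $C^1$ arcs carry $\gtrsim\lambda$ zeros, and we prove the upper bound, with optimal constant, on all analytic arcs. On non-resonant analytic arcs we obtain an asymptotic formula. If $\delta\geq 3/4$ and the arc lies on a geodesic ending in the limit set, this formula is proved only for almost all directions and most frequencies.
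\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a non-trivial Schottky group acting on $\HH$, so that $X=\Gamma\backslash\HH$ is a convex co-compact surface of infinite area. Hyperbolic cylinders are allowed. We write $\Lambda$ for the limit set and $\delta\in[0,1)$ for its dimension. Fix $\xi\in\partial\HH\setminus\Lambda$ and set, in the disc model,
$$p_\gamma(z)=\frac{1-|\gamma^{-1}z|^2}{|\gamma^{-1}z-\xi|^2},\qquad E_s(z,\xi)=\sum_{\gamma\in\Gamma}p_\gamma(z)^s .$$
This Eisenstein series converges for $\Re s>\delta$ and continues meromorphically to the plane \cite{Bo,GN}. The function
$$F_\lambda(z)=\Re E_{1/2+i\lambda}(z,\xi),\qquad \lambda>0,$$
is a real eigenfunction of the Laplacian on $X$, with eigenvalue $1/4+\lambda^2$. By an \emph{arc} we mean a $C^1$ unit speed curve $c:\I\to\HH$, where $\I$ is a compact interval of positive length $|\I|$; curves in $X$ are lifted. We study the number of nodal intersections
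$$N_c(\lambda)=\#\{t\in\I:\ F_\lambda(c(t))=0\}.$$

The main theorem of Jakobson and Naud \cite{JN} states that $N_c(\lambda)\asymp\lambda$ under three assumptions: $\delta<1/2$, the arc lies on a geodesic, and this geodesic is \emph{$\xi$-non symmetric} ($\xi$-NS). The last condition means that it is neither equal nor orthogonal to a geodesic joining two points of $\Gamma\xi$. For $\delta<1/2$ and generic $\xi$ they also obtain the upper bound on analytic arcs, and they leave open the lower bound on such arcs. We show that none of the three assumptions is needed, and that the lower bound has exactly one obstruction.

Call $c$ \emph{exceptional} if, for some $\gamma_0\in\Gamma$, it lies on a horocycle based at $\gamma_0\xi$ and
\begin{equation}\label{dom}
p_{\gamma_0}^{1/2}\ \geq\ \sum_{\gamma\neq\gamma_0}p_\gamma^{1/2}
\end{equation}
at each of its points. When $\delta\geq1/2$ the right side diverges \cite{Su}, so no arc is exceptional.

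\begin{thm}\label{main}
Let $\Gamma$ and $\xi$ be arbitrary, and let $c$ be a $C^1$ arc.
\begin{enumerate}
\item If $c$ is not exceptional, then $\liminf_{\lambda\to\infty}N_c(\lambda)/\lambda>0$. If $c$ is exceptional, then $N_c(\lambda)$ is bounded along a sequence $\lambda\to\infty$.
\item If $c$ is real analytic, then $\limsup_{\lambda\to\infty}N_c(\lambda)/\lambda\leq|\I|/\pi$.
\end{enumerate}
In particular, on every geodesic segment, $C^{-1}\lambda\leq N_c(\lambda)\leq C\lambda$ for all large $\lambda$.
\end{thm}

The lower bound counts sign changes. The constant $1/\pi$ is attained on some geodesic segments of every surface with $\delta<1/2$, see \S\ref{upper}.

For most analytic arcs we can go beyond the order of growth. Put $\omega_\gamma(t)=\frac{d}{dt}\log p_\gamma(c(t))$, and call $c$ \emph{non-resonant} if the functions $\omega_\gamma$ are linearly independent over $\Z$. A given arc is non-resonant for all but countably many $\xi$, and for a geodesic segment non-resonance is exactly $\xi$-NS (Lemma \ref{nonres}). With $J_0$ the Bessel function, define
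\begin{gather*}
\mathcal{J}_t(a,b)=\prod_{\gamma\in\Gamma}J_0\Big(\sqrt{p_\gamma(c(t))\,(a^2+\omega_\gamma(t)^2b^2)}\Big),\\
\kappa(t)=\frac1{2\pi^2}\iint_{\R^2}\frac{\mathcal{J}_t(a,0)-\mathcal{J}_t(a,b)}{b^2}\,da\,db.
\end{gather*}
We call $c$ \emph{half-trapped} if it lies on a geodesic with at least one endpoint in $\Lambda$.

\begin{thm}\label{asymp}
Let $c$ be a real analytic arc.
\begin{enumerate}
\item Assume that $c$ is non-resonant, and that either $c$ is not half-trapped or $\delta<3/4$. Then
$$\lim_{\lambda\to\infty}\frac{N_c(\lambda)}{\lambda}=\int_\I\kappa(t)\,dt>0 .$$
\item If $c$ is half-trapped and $\delta\geq3/4$, then for almost every $\xi$ the same formula holds as $\lambda\to\infty$ outside a set of finite measure for $d\lambda/\lambda$.
\end{enumerate}
\end{thm}

Geodesics which are not $\xi$-NS are treated in \S\ref{last}. We have not been able to prove the formula in case (2) for all $\xi$ and all $\lambda$; this limitation does not affect Theorem \ref{main}. We also extend the restriction theorem of \cite{JN} on geodesics.

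\begin{thm}\label{equi}
Let $c$ be a geodesic segment. Under the hypotheses of either case of Theorem \ref{asymp}, and along the same frequencies, every continuous $\psi$ satisfies
$$\int_\I F_\lambda(c(t))^2\psi(t)\,dt\longrightarrow\frac12\int_\I E_1(c(t),\xi)\psi(t)\,dt .$$
\end{thm}

Let us place these results in the literature. For $\delta<1/2$ the series converges on the critical line, which is the basis of \cite{GN,JN}. Under the analogous pressure condition in variable curvature, Ingremeau \cite{I1} bounded the volume of nodal sets. In \cite{I2} he used the resolvent estimate of Bourgain and Dyatlov \cite{BD} to expand Eisenstein series into Lagrangian states for all $\delta<1$, with a remainder small in $L^2_{\rm loc}(X)$. Such an estimate does not by itself control the restriction to a given curve. To our knowledge, no estimate $N_c(\lambda)\asymp\lambda$ on a prescribed arc was known for $\delta\geq1/2$. For Eisenstein series on the modular surface, see \cite{JY,Ze}.

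Several tools come from earlier work. The one deep input is the fractal uncertainty principle of \cite{BD}, and the idea of feeding it into transfer operators refined to the scale $1/\lambda$ is due to Dyatlov and Zworski \cite{DZ}. Averaging over $\xi$ is in the spirit of \cite{DG}. Sign changes are detected by comparing an $L^1$ norm with short averages, as in \cite{GRS,JN}, and zeros are bounded above by Jensen's formula, as in \cite{TZ,JN}. Theorem \ref{asymp} follows Bourgain's de-randomisation method \cite{Bou}, see also \cite{I3}, and the expression for $\kappa$ has the form found by Kac \cite{Kac} for trigonometric sums.

In \S2 we continue the series to the critical line and bound its tail. In \S3 we restrict the tail to curves. The difficulty there comes from waves tangent to a half-trapped geodesic. For Theorem \ref{main}, proved in \S4, we remove these waves by a three-point average with positive weights, which cannot create a sign change. Theorem \ref{asymp} is proved in \S5.

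\section{Basic estimates and continuation of the series}

Throughout, $\lambda$ is large and $h=1/\lambda$. The letter $C$ denotes constants independent of $\lambda$, and $\Lambda(\eta)$ is the closed $\eta$-neighbourhood of $\Lambda$.

\subsection{Schottky data}
We work in the upper half-plane. There are disjoint compact intervals $I_1,\dots,I_{2r}\subset\R$, a pairing $a\mapsto\bar a$ of the indices, and generators $\gamma_a=\gamma_{\bar a}^{-1}$ mapping the exterior of $I_{\bar a}$ onto the interior of $I_a$ \cite[Ch.~15]{Bo}. The set $\Lambda$ lies in the interior of their union. We replace $\xi$ by a point of its orbit and, if necessary, slightly move the endpoints and the point at infinity. Then $\xi$ is interior to a compact interval $I_0\subset\R$ disjoint from the others. Put $U=I_0\cup\dots\cup I_{2r}$. These changes multiply all the $p_\gamma$ by a common constant, so that after reindexing
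$$p_\gamma(z)=\gamma'(\xi)P(z,\gamma\xi),\qquad P(z,x)=k_0\,\frac{\Im z}{|z-x|^2},\quad k_0>0 .$$
For a reduced word $\gamma=\gamma_{a_1}\cdots\gamma_{a_n}\neq e$ we have
$$\gamma'(x)=\frac{w_\gamma}{(x-y_\gamma)^2},\qquad y_\gamma=\gamma^{-1}\infty\in I_{\bar a_n},\qquad w_\gamma=w_{\gamma^{-1}}>0 .$$
We set $U_\gamma=U\setminus I_{\bar a_n}$, so that $\gamma U_\gamma\subset I_{a_1}$. We also set $U_e=U$ and $w_e=1$.

\begin{lem}\label{geom}
\begin{enumerate}
\item On $U_\gamma$ we have $\gamma'\asymp w_\gamma$. The intervals $\gamma I_0$ are disjoint and $w_\gamma\leq C$. If the product $\gamma\gamma_1$ is reduced, then $w_{\gamma\gamma_1}\asymp w_\gamma w_{\gamma_1}$.
\item For $\gamma\ne e$, the set $\gamma U_\gamma$ and the point $y_\gamma$ lie in $\Lambda(Cw_\gamma)$, and $|y_\gamma-y_{\gamma_1}|\geq C^{-1}w_\gamma$ for $\gamma_1\neq\gamma,e$. The sets $\gamma U_\gamma$ with $w_\gamma\asymp\eta$ have bounded overlap.
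\item For any interval $J$ and $\eta\leq C$, both $\eta^{-1}|\Lambda(\eta)\cap J|$ and the number of $\gamma$ with $w_\gamma\asymp\eta$, $\gamma\xi\in J$ are at most $C(1+|J|/\eta)^\delta$.
\end{enumerate}
\end{lem}

\noindent{\it Proof.} On $U_\gamma$ we have $|x-y_\gamma|\asymp1$. The intervals $\gamma I_0\subset U$ are disjoint because $I_0$ lies in the interior of a fundamental domain. With the chain rule at $\xi$, this gives (1).

For (2) we use $|\gamma x-\gamma\infty|=w_\gamma/|x-y_\gamma|$, first with $x\in U_\gamma$, a set which meets $\Lambda$, and then with $x=\gamma^{-1}\gamma_1\infty\in U$. The claims on $y_\gamma$ follow by passing to inverses. The overlap is bounded because $\gamma U_\gamma$ has diameter $O(\eta)$ and contains $\gamma I_0$, of length $\asymp\eta$.

The first bound in (3) follows from the Ahlfors regularity of $\Lambda$ \cite{Su}, \cite[Lemma 14.13]{Bo}: the Patterson--Sullivan measure of an interval of length $\eta\le1$ centred on $\Lambda$ is $\asymp\eta^\delta$. It is trivial for cyclic groups. The second bound follows by counting the disjoint intervals $\gamma I_0$. $\square$

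\subsection{Transfer operators}
We use the fractal uncertainty principle in the following form.

\begin{thm}[{\cite[Theorem 3]{BD}}]\label{fup}
There is $\beta\in(0,1/2]$ such that, for every $C_0>0$ and every $\chi\in C_c^\infty(\R^2)$ supported away from the diagonal, the operator with kernel $h^{-1/2}|x-y|^{2i/h}\chi(x,y)$ has norm $O(h^\beta)$ on $L^2(\Lambda(C_0h))$.
\end{thm}

In \cite{BD} this is stated on the circle, for the larger set $\Lambda(h^\rho)$ with some $\rho<1$. Passing to the line changes the kernel only by unimodular functions of one variable and a smooth Jacobian.

For $\ell>0$ and a finite union of intervals $Y$, put
$$\|u\|_{\ell,Y}^2=\ell^{-1}\int_Y\big(|u|^2+\ell^2|u'|^2\big)dx,\qquad \|u\|_\ell=\|u\|_{\ell,\R}.$$
If $J$ is an interval with $|J|\geq C^{-1}\ell$, then
\begin{equation}\label{sob}
\sup_J|u|\leq C\|u\|_{\ell,J}.
\end{equation}
For a finite set $W\subset\Gamma$ define
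$$\LL_Wu(x)=\sum_{\gamma\in W:\ x\in U_\gamma}\gamma'(x)^su(\gamma x),\qquad x\in U .$$

\begin{lem}\label{block}
Let $\Im s=\lambda$ and $1/2\leq\Re s\leq2$. Suppose that $w_\gamma\asymp\eta$ for all $\gamma\in W\subset\Gamma\setminus\{e\}$, where $h\leq\eta\leq C$, and put $Y=\bigcup_{\gamma\in W}\gamma U_\gamma$. Then
$$\|\LL_Wu\|_{h,U}\leq C\|u\|_{h,Y}.$$
If $\eta=h$, then for any fixed $C_1$ we also have $\|\LL_Wu\|_{h,\Lambda(C_1h)}\leq Ch^\beta\|u\|_{h,Y}$.
\end{lem}

\noindent{\it Proof.} We work on one interval $I_b$ and keep only the $\gamma$ with $I_b\subset U_\gamma$. Put $e_\gamma(x)=|x-y_\gamma|^{-2i\lambda}$. Both $\LL_Wu$ and
$$h(\LL_Wu)'-h\sum_\gamma(\gamma')^{s+1}u'\circ\gamma$$
have the form $\eta^{1/2}\sum e_\gamma f_\gamma$, where $f_\gamma=b_\gamma\cdot(u\circ\gamma)$ and the $b_\gamma$ are bounded in $C^1(I_b)$. By Cauchy--Schwarz and Lemma \ref{geom}, the subtracted sum has squared $L^2$ norm at most $C\eta^{2-\delta}h^2\int_Y|u'|^2$. This is acceptable in both claims, since $\beta\leq1/2$.

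Cut $I_b$ into intervals $J$ of length $\ell\asymp h/\eta$. Let $\chi\geq\mathbf 1_J$ be a bump function at scale $\ell$, supported at a fixed distance from $U\setminus I_b$. The function $\log|x-y_\gamma|-\log|x-y_{\gamma_1}|$ has first derivative of size $\asymp|y_\gamma-y_{\gamma_1}|$, and its higher derivatives are $O(|y_\gamma-y_{\gamma_1}|)$. Two integrations by parts give
$$\Big|\int\chi\, e_\gamma\overline{e_{\gamma_1}}\,dx\Big|\leq C\ell\,(1+|y_\gamma-y_{\gamma_1}|/\eta)^{-2}.$$
The $y_\gamma$ are $C^{-1}\eta$-separated, so Schur's test gives, for constants $a_\gamma$,
\begin{equation}\label{sieve}
\int_J\Big|\sum a_\gamma e_\gamma\Big|^2dx\leq C\ell\sum|a_\gamma|^2 .
\end{equation}
For $x\in J$ write $f_\gamma(x)=\ell^{-1}\int_Jf_\gamma(v)\,dv+\int_Jk(x,v)f_\gamma'(v)\,dv$, where $k(x,v)$ is independent of $\gamma$ and is, up to an additive constant depending on $v$ and bounded by $1$, the indicator of $\{v<x\}$. Applying \eqref{sieve} for each $v$, and then the inequalities of Minkowski and Cauchy--Schwarz, we get
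\begin{equation}\label{freeze}
\int_J\Big|\sum e_\gamma f_\gamma\Big|^2\leq C\sum_\gamma\int_J\big(|f_\gamma|^2+\ell^2|f_\gamma'|^2\big).
\end{equation}
Now $\ell|f'_\gamma|\leq C|u\circ\gamma|+Ch|u'\circ\gamma|$. We multiply by $\eta$, sum over $J$, change variables and use the bounded overlap. This proves the first claim.

If $\eta=h$, take $J=I_b$. For $g\in L^2(I_b\cap\Lambda(C_1h))$ put $G(y)=\int|x-y|^{2i\lambda}g(x)\,dx$. By \eqref{sob}, Lemma \ref{geom}(2), and Theorem \ref{fup} applied to $G$ and to $hG'$,
$$\sum_\gamma|G(y_\gamma)|^2\leq C\|G\|^2_{h,\Lambda(Ch)\setminus I_b}\leq Ch^{2\beta}\|g\|_{L^2}^2 .$$
By duality, \eqref{sieve} gains a factor $h^{2\beta}$ when its left side is integrated only over $I_b\cap\Lambda(C_1h)$. The same is then true of \eqref{freeze}, and the second claim follows. $\square$

\subsection{The tail of the series}
For $u\in H^1(U)$ and $\Re s>1$ put
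$$T_su=\sum_{\gamma\in\Gamma}\gamma'(\xi)^su(\gamma\xi),\qquad\text{so that}\quad E_s(z,\xi)=T_s\big(P(z,\cdot)^s\big).$$

\begin{propo}\label{tail}
For large $\lambda$, $T_su$ continues holomorphically along the horizontal line to $s=1/2+i\lambda$. Call its value there $Tu$. There is a set $S$ with $\{w_\gamma>Ch\}\subset S\subset\{w_\gamma>h\}$ such that, for $s=1/2+i\lambda$,
\begin{equation}\label{long}
\Big|Tu-\sum_{\gamma\in S}\gamma'(\xi)^su(\gamma\xi)\Big|\leq Ch^{\frac{1-\delta}2}(\log\lambda)\,\|u\|_{h,\Lambda(C_2h)}
\end{equation}
for a fixed $C_2$. Moreover, if $\xi$ is allowed to vary in $I_0$,
\begin{equation}\label{avg}
\int_{I_0}|Tu|^2d\xi\leq Ch(\log\lambda)^2\|u\|^2_{h,U}.
\end{equation}
\end{propo}

\noindent{\it Proof.} Let $S$ consist of $e$ and of the reduced words all of whose non-empty suffixes have $w>h$. Let $Z$ consist of the words with $w\leq h$ whose proper suffixes belong to $S$. By Lemma \ref{geom}(1), $w_\gamma\asymp h$ on $Z$, and $w_\gamma\leq Ch$ outside $S$. Reading from the right, we write each element of $\Gamma$ uniquely as a reduced product of one element of $S$ followed by $k\geq0$ elements of $Z$. Hence, for $\Re s>1$,
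$$T_su=\sum_{k\geq0}(\LL_Z^k\LL_Su)(\xi).$$
Choose $C_1$ so that $V=\Lambda(C_1h)$ contains $\gamma U_\gamma$ for all $\gamma\in Z$. By Lemma \ref{block}, $\LL_Z$ has norm at most $1/2$ for $\|\cdot\|_{h,V}$ when $\Im s=\lambda$ and $1/2\le\Re s\leq2$. With $Z$, $S$ and $V$ fixed, the continuation is therefore given by
$$T_su=(\LL_Su)(\xi)+(\LL_Zv)(\xi),\qquad v=(1-\LL_Z)^{-1}\big((\LL_Su)|_V\big).$$
Splitting $S$ dyadically according to $w_\gamma$, we obtain from Lemma \ref{block}
$$\|\LL_Su\|_{h,U}+\|v\|_{h,V}+\|\LL_Zv\|_{h,U}\leq C(\log\lambda)\|u\|_{h,U}.$$
This gives \eqref{avg}. Since $\#Z\leq Ch^{-\delta}$, Cauchy--Schwarz and \eqref{sob} on the intervals $\gamma I_0$ give $|\LL_Zv(\xi)|\leq Ch^{(1-\delta)/2}\|v\|_{h,V}$. This is \eqref{long} with $\|u\|_{h,U}$ on the right.

For $\Re s>1$, and hence after continuation, the left side of \eqref{long} depends only on the values of $u$ on $\Lambda(Ch)$. We may therefore multiply $u$ by a cutoff which equals $1$ there, is supported in $\Lambda(2Ch)$, and has Lipschitz constant $O(1/h)$. This proves \eqref{long}. $\square$

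\medskip
From now on $s=1/2+i\lambda$. For small $\eta>0$ put
$$T^\eta u=Tu-\sum_{w_\gamma>\eta}\gamma'(\xi)^su(\gamma\xi).$$
Lemma \ref{geom}(3) gives $\sum_{w_\gamma\leq\eta}w_\gamma\leq C\eta^{1-\delta}$. We apply Cauchy--Schwarz to the sum over $S$, and \eqref{sob} on the disjoint intervals $\gamma I_0$. For $\lambda$ large in terms of $\eta$, \eqref{long} then gives
\begin{equation}\label{key}
|Tu|\leq C\|u\|_{h,U},\qquad |T^\eta u|\leq C\eta^{\frac{1-\delta}2}\|u\|_{h,\Lambda(C\eta)},
\end{equation}
with $C$ independent of $\eta$. Finally, let $g\in\Gamma$ and let $u\in C^1_c(\R)$ vanish near $g\infty$. Reindexing the series and continuing in $s$, we get
\begin{equation}\label{equiv}
Tu=T\big((g')^s\,u\circ g\big).
\end{equation}

\section{Restriction theorems}

\subsection{Statement of the estimates}
Given an arc $c$, put
$$B(t,x)=\log P(c(t),x),\qquad \omega(t,x)=\partial_tB(t,x)=\cos\alpha(t,x).$$
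Here $\alpha(t,x)$ is the oriented angle between $c'(t)$ and the geodesic ray from $c(t)$ to $x$. For each $t$, the map $\alpha(t,\cdot)$ is a diffeomorphism from $\partial\HH$ to the circle, and all its derivatives are continuous in $(t,x)$. Thus $\partial_x\omega$ vanishes only at the endpoints $x_\pm(t)$ of the geodesic tangent to $c$ at $c(t)$, and these zeros are simple. We abbreviate $p_\gamma(c(t))$ to $p_\gamma$ and put $B_\gamma=\log p_\gamma$, so that $B_\gamma'=\omega_\gamma=\omega(\cdot,\gamma\xi)$.

A compact interval $J\subset\I$ is \emph{transverse} if $x_\pm(J)\cap\Lambda=\emptyset$. Fix a compact interval $K$ containing $U$ in its interior. An \emph{amplitude} is a function $m$ on $J\times K$ which is continuous together with three derivatives in $x$. It may depend on $\lambda$. We put
$$|m|_3=\sup_{t\in J}\|m(t,\cdot)\|_{C^3(K)},\qquad \mathcal R^\eta_m(t)=T^\eta\big(m(t,\cdot)e^{sB(t,\cdot)}\big).$$
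For $m=1$ this is $E_s(c(t),\xi)-\sum_{w_\gamma>\eta}p_\gamma^s$.

\begin{defi}
Property $(R)$ holds on $J$ if $\|\mathcal R^\eta_m\|_{L^2(J)}\leq\varepsilon(\eta,\lambda)|m|_3$ for all amplitudes $m$, where $\lim_{\eta\to0}\limsup_{\lambda\to\infty}\varepsilon(\eta,\lambda)=0$.
\end{defi}

\begin{propo}\label{restr}
If $J$ is transverse, then $(R)$ holds on $J$. If $c$ is a geodesic on $J$, then:
\begin{enumerate}
\item the estimate in $(R)$ holds with $\mathcal R^\eta_{(1-\omega^2)m}$ on the left side;
\item $(R)$ holds if $\delta<3/4$;
\item for almost every $\xi$, $(R)$ holds with $\lambda$ restricted to the complement of a set of finite measure for $d\lambda/\lambda$.
\end{enumerate}
\end{propo}

We argue by duality. Let $|m|_3=1$ and $\|G\|_{L^2(J)}=1$. Then
$$\int_JG\,\mathcal R_m^\eta\,dt=T^\eta u_G,\qquad u_G(x)=\int_JG(t)m(t,x)e^{sB(t,x)}dt .$$
For any $a(t,x)$ supported in $x\in K$, Schur's test gives
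\begin{equation}\label{schur}
\int\Big|\int_JG(t)a(t,x)e^{i\lambda B(t,x)}dt\Big|^2dx\leq\sup_t\int_J|\mathcal K(t,t')|\,dt',
\end{equation}
where
$$\mathcal K(t,t')=\int a(t,x)\overline{a(t',x)}\,e^{i\lambda(t-t')\Psi(x)}dx,\qquad \Psi(x)=\frac1{t-t'}\int_{t'}^t\omega(\tau,x)\,d\tau .$$
All derivatives of $\Psi$ are bounded, uniformly in $t,t'$.

\subsection{Transverse intervals and vanishing amplitudes}
Let $\psi\in C_c^\infty(K)$ have support disjoint from $x_\pm(J)$. For $x$ in this support, $\partial_x\omega(\tau,x)$ has constant sign in $\tau\in J$, so $|\Psi'|\geq C^{-1}$. Both $\psi u_G$ and $h(\psi u_G)'$ have the form in \eqref{schur}, with $a$ bounded in $C^2$ as a function of $x$. Two integrations by parts give $|\mathcal K|\leq C(1+\lambda|t-t'|)^{-2}$. Therefore
\begin{equation}\label{nontang}
\|\psi u_G\|_h\leq C_\psi .
\end{equation}
If $J$ is transverse we can take $\psi=1$ near $\Lambda$, and $(R)$ follows from \eqref{key}.

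Now let $c$ be a geodesic on $J$, so that $x_\pm$ are constant. Let $\Pi(x)$ be the product of the factors $x-x_\pm$, omitting an infinite endpoint. On $J\times K$, $\sin\alpha/\Pi$ is smooth and does not vanish. Hence $1-\omega^2$ is $\Pi^2$ times a smooth function, and $\Psi'/\Pi$ is smooth and bounded away from zero.

Take any $\psi\in C_c^\infty(K)$ equal to $1$ near $\Lambda$, and replace $m$ by $(1-\omega^2)m$. The amplitude in $\mathcal K$ is now $\Pi^4$ times a function bounded in $C^2$. Each integration by parts uses up two factors $\Pi$, so again $|\mathcal K|\leq C(1+\lambda|t-t'|)^{-2}$. In $h(\psi u_G)'$, the term where the derivative falls on $e^{sB}$ keeps the factor $\Pi^2$, and the other terms are $O(h)$ pointwise. So \eqref{nontang} still holds, which proves (1).

\subsection{Waves tangent to a half-trapped geodesic}
Let $c$ be a geodesic on $J$ with an endpoint $x_0\in\Lambda$. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\chi_\rho(x)=\chi((x-x_0)/\rho)$. Fix also $d$ with $\max(\delta,1/2)<d<1$. The bounds of \S2 remain true with $d$ in place of $\delta$.

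\begin{lem}\label{glance}
Let $\rho\geq h^{1/2}$ be smaller than a fixed constant. Let $\psi=\chi_\rho-\chi_{\rho/2}$, or let $\psi=\chi_\rho$ and $\rho\leq2h^{1/2}$. For $\lambda$ large in terms of $\eta$,
$$|T^\eta(\psi u_G)|\leq C\rho^{1/2}\big(1+h^{\frac{1-d}2}\rho^{-d}\log\lambda\big),$$
with $C$ independent of $\rho$ and $\eta$.
\end{lem}

\noindent{\it Proof.} Fix $t_0\in J$ and write $\psi u_G=e^{i\lambda B(t_0,\cdot)}u_0$. On the support of $\psi$ we have $\partial_x(B(t,x)-B(t_0,x))=O(\rho)$, and $h/\rho\leq\rho$. Up to a unimodular factor, both $u_0$ and $(h/\rho)u_0'$ therefore have the form in \eqref{schur}, with $|\partial_x^ja|\leq C\rho^{-j}$ for $j\leq2$. We get
$$|\mathcal K(t,t')|\leq C\rho\,(1+\lambda\rho^2|t-t'|)^{-2}.$$
Indeed, for the first choice of $\psi$ we integrate by parts using $|\Psi'|\asymp\rho$, and for the second the bound is trivial. Hence $\|u_0\|_{h/\rho}\leq C$.

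Next we magnify by an element of $\Gamma$. Let $a_1a_2\dots$ be the infinite reduced word coding $x_0$, and let $g_n=\gamma_{a_1}\cdots\gamma_{a_n}$. Then $g_n^{-1}x_0\in\Lambda\cap I_{a_{n+1}}$, so $g_nI_{a_{n+1}}$ contains the $C^{-1}w_{g_n}$-neighbourhood of $x_0$. The numbers $w_{g_n}$ tend to zero, and consecutive ones are comparable. We can thus choose $g$ and $I_b\subset U_g$ with $w_g\asymp\rho$ and $\operatorname{supp}\psi\subset gI_b$. By \eqref{equiv},
$$T(\psi u_G)=\rho^{1/2}\,T(Hu_1),\qquad u_1=u_0\circ g,$$
where $u_1$ is supported in $I_b$ and $|H|+h|H'|\leq C$ there. With $\ell=h/\rho^2\in[h,1]$ we have $\|u_1\|_\ell\leq C$. By \eqref{sob}, the maxima $M_j$ of $|u_1|$ on the intervals $[j\ell,(j+1)\ell]$ satisfy $\sum M_j^2\leq C$.

Cauchy--Schwarz and Lemma \ref{geom}(3) now give, summing over dyadic $\nu\in[h,C]$,
\begin{equation}\label{abs}
\sum_{w_\gamma>h}w_\gamma^{1/2}|u_1(\gamma\xi)|\leq C\sum_\nu\nu^{\frac{1-d}2}(1+\ell/\nu)^{\frac d2}\leq C\big(1+h^{\frac{1-d}2}\rho^{-d}\big).
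\end{equation}
They also give
$$\|Hu_1\|^2_{h,\Lambda(C_2h)}\leq C(\ell/h)^d\sum M_j^2+Ch\int|u_1'|^2\leq C\rho^{-2d}.$$
Inserting these two bounds in \eqref{long} proves the estimate for $T(\psi u_G)$.

It remains to bound the terms with $w_\gamma>\eta$ and $\gamma\xi\in\operatorname{supp}\psi$. For these, $g^{-1}\gamma\xi\in I_b$, and the chain rule gives $w_{g^{-1}\gamma}\asymp w_\gamma/\rho$, which exceeds $h$. So their sum is at most $C\rho^{1/2}$ times \eqref{abs}. $\square$

\medskip
\noindent{\it Proof of Proposition \ref{restr}(2).} Take $d<3/4$. Decompose $\chi_{\rho_0}$ dyadically down to the scale $h^{1/2}$ and sum the lemma. This gives
$$|T^\eta(\chi_{\rho_0}u_G)|\leq C\rho_0^{1/2}+Ch^{3/4-d}\log\lambda .$$
We do the same at the other endpoint if it belongs to $\Lambda$. By \eqref{nontang} and \eqref{key}, the rest of $u_G$ contributes at most $C(\rho_0)\eta^{(1-\delta)/2}$. We let $\lambda\to\infty$, then $\eta\to0$, then $\rho_0\to0$. $\square$

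\medskip
\noindent{\it Proof of Proposition \ref{restr}(3).} We let $\xi$ vary in $I_0$. This suffices, since countably many such intervals and their translates cover $\partial\HH\setminus\Lambda$. The dependence of $k_0$ on $\xi$ only multiplies $\mathcal R_m^\eta$ by $k_0^s$ and can be ignored.

We argue as above, but stop the decomposition at a dyadic scale $\rho\asymp h^{(1-d)/2}$. The annular pieces contribute $C\rho_0^{1/2}+o(1)$. On the piece cut off by $\chi_\rho$ we have $T^\eta=T$ for large $\lambda$. Near $x_0$, expand $m(t,x)=\sum_{j\in\Z}m_j(t)e^{ijx}$ with $|m_j|\leq C(1+|j|)^{-3}$. Then, for every $m$ and $G$, $|T(\chi_\rho u_G)|\leq C\mathcal E(\lambda,\xi)$, where
$$\mathcal E(\lambda,\xi)=\sum_j(1+|j|)^{-3}\big\|T\big(\chi_\rho e^{ijx}e^{sB(t,\cdot)}\big)\big\|_{L^2(J)}.$$
The $j$-th test function has squared norm $\|\cdot\|^2_{h,U}$ at most $C\lambda\rho(1+|j|)^2$. By \eqref{avg},
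$$\int_{I_0}\mathcal E^2d\xi\leq C\rho(\log\lambda)^2\leq C\lambda^{-2\epsilon}$$
for some $\epsilon>0$. Hence $\int^\infty\mathcal E^2\lambda^{\epsilon-1}d\lambda<\infty$ for almost every $\xi$. For such $\xi$, the set where $\mathcal E^2>\lambda^{-\epsilon}$ has finite measure for $d\lambda/\lambda$, and $\mathcal E\to0$ outside it. $\square$

\subsection{Non-resonance and equidistribution}

\begin{lem}\label{nonres}
Any arc is non-resonant for all but countably many $\xi$. A geodesic segment is non-resonant if and only if its geodesic is $\xi$-NS. On a horocycle based at $\gamma_0\xi$, the functions $\omega_\gamma$ with $\gamma\neq\gamma_0$ are linearly independent.
\end{lem}

\noindent{\it Proof.} For fixed $t$, the function $\xi\mapsto\omega(t,\gamma\xi)$ is rational, with poles at $\gamma^{-1}c(t)$ and its conjugate. These points are distinct for distinct $\gamma$. So each non-trivial integer relation holds for only finitely many $\xi$.

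For a geodesic, choose coordinates with $c(t)=ie^t$. Then $\omega(t,x)=(x^2-e^{2t})/(x^2+e^{2t})$, which is constant, equal to $\mp1$, for $x=0,\infty$. Comparing poles, we see that all relations are generated by pairs $\{x,-x\}$ in the orbit, for which the two functions are equal, and by the pair $\{0,\infty\}$, for which they are opposite. These are the configurations excluded by $\xi$-NS.

For a horocycle, choose coordinates with $\gamma_0\xi=\infty$ and $c(t)=t+i$. Then $\omega(t,x)=-2(t-x)/((t-x)^2+1)$, and the poles are distinct for distinct $x$. $\square$

\medskip
We shall repeatedly use the Riemann--Lebesgue lemma in the following form. If $\Theta\in C^1(J)$, $\Theta'\neq0$ almost everywhere, and $b\in L^1(J)$, then
\begin{equation}\label{RL}
\int_Jb\,e^{i\lambda\Theta}dt\longrightarrow0 .
\end{equation}
This follows by changing variables on each component of $\{\Theta'\neq0\}$.

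\medskip
\noindent{\it Proof of Theorem \ref{equi}.} A geodesic segment which is not half-trapped is transverse, so $(R)$ holds on $\I$ in all cases. We may therefore replace $F_\lambda$ by $\sum_{w_\gamma>\eta}p_\gamma^{1/2}\cos\lambda B_\gamma$. Expand the square. By non-resonance and \eqref{RL}, only $\frac12\sum_{w_\gamma>\eta}\int p_\gamma\psi$ survives in the limit. Now let $\eta\to0$. $\square$

\section{Counting intersections of nodal lines with curves}

In this section we prove Theorem \ref{main}. We write $f(t)=F_\lambda(c(t))$.

\subsection{Removing the tangent waves}
The set $\Omega=\Gamma\xi\cup\Lambda$ is closed and contains no interval. This gives the following \emph{shrinking principle}: any continuous map from an interval to $\partial\HH$ is, on some subinterval, either constant or disjoint from $\Omega$.

If $x_+$ or $x_-$ is constant on an interval, then $c$ is a geodesic there. So every subinterval of $\I$ contains a compact interval $J$, interior to $\I$, which is transverse or on a neighbourhood of which $c$ is a geodesic. We call such a $J$ \emph{admissible}. In the first case we put $\tilde f=f$ and $q=1$. In the second we put
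$$\tilde f(t)=f(t-\pi h)+2\cosh(\pi h/2)f(t)+f(t+\pi h),\qquad q(\omega)=2+2\cos\pi\omega .$$
In both cases $q$ is even and positive on $(-1,1)$. We claim that
\begin{equation}\label{approx}
\lim_{\eta\to0}\limsup_{\lambda\to\infty}\Big\|\tilde f-\sum_{w_\gamma>\eta}q(\omega_\gamma)p_\gamma^{1/2}\cos\lambda B_\gamma\Big\|_{L^2(J)}=0 .
\end{equation}
On a transverse interval this is $(R)$. On a geodesic we have
$$P(c(t+\tau),x)=\frac{P(c(t),x)}{\cosh\tau-\omega(t,x)\sinh\tau}.$$
The three-point average therefore multiplies $e^{sB}$ by
$$q_h(\omega)=2\cosh(\pi h/2)+\sum_\pm(\cosh\pi h\pm\omega\sinh\pi h)^{-s}.$$
Since $hs=h/2+i$, we have $q_h(\pm1)=0$ exactly. Also $q_h\to q$ in $C^\infty[-1,1]$. Thus $q_h(\omega)=(1-\omega^2)m$ with $|m|_3$ bounded, and \eqref{approx} follows from Proposition \ref{restr}(1). In particular, $\tilde f$ is bounded in $L^2(J)$.

\begin{lem}\label{mass}
Every subinterval of $\I$ contains an admissible $J$ with $\liminf_{\lambda\to\infty}\int_J|\tilde f|>0$.
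\end{lem}

\noindent{\it Proof.} Start with any admissible interval. The orbit of $\xi$ is infinite, so after shrinking $J$ we can find $\gamma_0$ with $0<|\omega_{\gamma_0}|<1$ on $J$. The four solutions $x$ of $\omega(t,x)=\pm\omega_{\gamma_0}(t)$ depend continuously on $t$, and we apply the shrinking principle to each of them. Every $\gamma$ then satisfies one of three conditions on $J$:
\begin{itemize}
\item $|\omega_\gamma|\neq|\omega_{\gamma_0}|$ everywhere;
\item $p_\gamma$ is a constant multiple of $1/p_{\gamma_0}$;
\item $p_\gamma=kp_{\gamma_0}$ for a constant $k>0$.
\end{itemize}
The last condition holds for at most one $\gamma\neq\gamma_0$. Since $p_{\gamma_0}$ is not constant, there is a continuous $b$ with
$$\int_Jb\,q(\omega_{\gamma_0})p_{\gamma_0}^{1/2}=2,\qquad \int_Jb\,q(\omega_{\gamma_0})p_{\gamma_0}^{-1/2}=0 .$$
By \eqref{approx} and \eqref{RL}, the integral $\int_J\tilde f\,b\,e^{-i\lambda B_{\gamma_0}}$ equals $1+o(1)$ or $1+k^s+o(1)$. If $k\neq1$ then $|1+k^s|\geq|1-k^{1/2}|>0$, and if $k=1$ then $1+k^s=2$. $\square$

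\subsection{The lower bound}
We first look for an admissible $J$ with two properties. There is at most one $\gamma_0$ with $\omega_{\gamma_0}\equiv0$ on $J$, and all the other $\omega_\gamma$ are non-zero almost everywhere. Moreover
\begin{equation}\label{gap}
\liminf_{\lambda\to\infty}\Big(\int_J|\tilde f|-|\mu_\lambda||J|\Big)>0,
\end{equation}
where $\mu_\lambda$ is the constant term of index $\gamma_0$ in \eqref{approx}, and $\mu_\lambda=0$ if there is no such index.

\medskip
\noindent{\it Case 1: some subinterval of $\I$ contains no interval on which a function $B_\gamma$ is constant.} Apply the shrinking principle there to the two solutions of $\omega(t,x)=0$. Neither can be constantly equal to a point of $\Gamma\xi$. We obtain an interval on which no $\omega_\gamma$ vanishes, and Lemma \ref{mass} provides $J$ inside it.

\medskip
\noindent{\it Case 2: some $B_{\gamma_0}$ is constant on an interval, and \eqref{dom} fails at a point of this interval.} There $c$ is a horocycle. We can choose a transverse $J$, a finite set $\Sigma\subset\Gamma\setminus\{\gamma_0\}$ and an integer $n$ such that
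$$(1-1/n)\sum_{\gamma\in\Sigma}p_\gamma^{1/2}>p_{\gamma_0}^{1/2}\quad\text{on }J.$$
Let $\mathcal D(\theta)=\sum_{|j|<n}(1-|j|/n)e^{ij\theta}\geq0$ be the Fej\'er kernel, and put
$$D_+=\prod_{\gamma\in\Sigma}\mathcal D(\lambda B_\gamma),\qquad D_-=\prod_{\gamma\in\Sigma}\mathcal D(\lambda B_\gamma+\pi).$$
By Lemma \ref{nonres}, \eqref{approx} and \eqref{RL}, we have $\int_Jf=\mu_\lambda|J|+o(1)$ and
$$\int_JfD_\pm=\mu_\lambda|J|\pm(1-1/n)\int_J\sum_{\gamma\in\Sigma}p_\gamma^{1/2}+o(1).$$
Now $|\mu_\lambda|\leq p_{\gamma_0}^{1/2}$ and $0\leq D_\pm\leq n^{\#\Sigma}$. Hence the positive and negative parts of $f$ both have integral bounded below. The smaller of these two integrals is $\frac12(\int_J|f|-|\int_Jf|)$, so \eqref{gap} holds.

\medskip
\noindent{\it Otherwise $c$ is exceptional.} Indeed, if neither case occurs, the intervals on which some $B_{\gamma_0}$ is constant and \eqref{dom} holds are dense in $\I$. Since $p_\gamma\asymp w_\gamma$ on compact sets, $\sum p_\gamma^{1/2}$ then converges locally uniformly on $\HH$. The subsets of $\HH$ defined by \eqref{dom}, for the various $\gamma_0$, are closed, pairwise disjoint and locally finite. By connectedness, $c$ lies in just one of them. The corresponding $\omega_{\gamma_0}$ vanishes on a dense set, hence everywhere, and $c$ is exceptional.

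\medskip
We now count sign changes on an interval $J$ given by Case 1 or Case 2. Let
$$A_Rv(t)=\frac1{Rh}\int_t^{t+Rh}v,\qquad J'=\{t:\ [t,t+Rh]\subset J\}.$$
If $a$ is continuous, then $|A_R(ae^{i\lambda B_\gamma})|$ converges uniformly to $|a|\,|\sin(R\omega_\gamma/2)/(R\omega_\gamma/2)|$ as $\lambda\to\infty$. Since $A_R$ is a contraction in $L^2$, \eqref{approx} and dominated convergence give
$$\lim_{R\to\infty}\limsup_{\lambda\to\infty}\int_{J'}|A_R\tilde f-\mu_\lambda|=0 .$$
On the other hand, $\int_{J'}A_R|\tilde f|=\int_J|\tilde f|+o(1)$ for fixed $R$. By \eqref{gap}, we can fix $R$ so that for large $\lambda$
$$\int_{J'}\big(A_R|\tilde f|-|A_R\tilde f|\big)\geq C^{-1}.$$
Let $\mathcal B$ be the set of $t\in J'$ such that $f$ takes both signs on $[t-\pi h,t+(R+\pi)h]$. The weights defining $\tilde f$ are positive, so the integrand vanishes outside $\mathcal B$. The integral is thus at most $|\mathcal B|^{1/2}\|\tilde f\|_{L^2(J)}$, and $|\mathcal B|\geq C^{-1}$. A maximal disjoint family of the intervals attached to $t\in\mathcal B$ has at least $|\mathcal B|/(2(R+2\pi)h)$ members, and $f$ changes sign in each. Hence $N_c(\lambda)\geq C^{-1}\lambda$.

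Conversely, let $c$ be exceptional, and choose $\lambda\to\infty$ with $\cos\lambda B_{\gamma_0}=1$. The series converges on the critical line, and
$$f\geq p_{\gamma_0}^{1/2}-\sum_{\gamma\neq\gamma_0}p_\gamma^{1/2}\geq0 .$$
The middle term is $2p_{\gamma_0}^{1/2}-E_{1/2}$, which is analytic on the whole horocycle and independent of $\lambda$. In the coordinates of Lemma \ref{nonres}, it tends to $p_{\gamma_0}^{1/2}>0$ as $t\to\infty$. So it has finitely many zeros in $\I$, and their number bounds $N_c(\lambda)$. This proves Theorem \ref{main}(1).

\subsection{The upper bound}\label{upper}
Let $c$ be analytic, and extend it slightly beyond $\I$. The function $B(t,x)$ extends holomorphically in $t$ to a complex neighbourhood of $\I$, uniformly for $x\in K$. Since $|\omega|\leq1$, we have $|\Im B(t+i\tau,x)|\leq|\tau|+C\tau^2$. The function $v(z)=T(e^{sB(z,\cdot)})$ is holomorphic, and $\frac12(v(z)+\overline{v(\bar z)})$ extends $f$. By \eqref{key},
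\begin{equation}\label{growth}
|f(t+i\tau)|\leq C\lambda^{1/2}e^{\lambda(|\tau|+C\tau^2)}.
\end{equation}

Fix small $r>\epsilon>0$, and cover the $r$-neighbourhood of $\I$ in $\R$ by at most $(|\I|+2r)/\epsilon+1$ consecutive intervals of length $\epsilon$. By Lemma \ref{mass}, for large $\lambda$ the $j$-th interval contains a point $t_j$ with $|f(t_j)|\geq C_\epsilon^{-1}$. Jensen's formula and \eqref{growth} give
$$\sum_{f(z)=0}\log^+\frac r{|z-t_j|}\leq\lambda\Big(\frac{2r}\pi+Cr^2\Big)+O_\epsilon(\log\lambda).$$
For each $z\in\I$,
$$\epsilon\sum_j\log^+\frac r{|z-t_j|}\geq\int_{-r}^r\log^+\frac r{|y|+\epsilon}\,dy,$$
and the right side tends to $2r$ as $\epsilon\to0$. We sum over $j$, let $\lambda\to\infty$, and then let $\epsilon\to0$. This gives
$$\limsup_{\lambda\to\infty}N_c(\lambda)/\lambda\leq(|\I|+2r)(1/\pi+Cr).$$
Letting $r\to0$ completes the proof of Theorem \ref{main}. $\square$

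\medskip
To see that the constant is optimal, suppose $\delta<1/2$ and take a segment, close to $\xi$, of a geodesic ending at $\xi$. There $|\omega_e|=1$, and \eqref{dom} holds strictly with $\gamma_0=e$. So $f$ changes sign between any two consecutive extrema of $\cos\lambda B_e$, and $N_c(\lambda)\sim\lambda|\I|/\pi$.

\section{The asymptotic number of intersections}

We now prove Theorem \ref{asymp}. In case (2), $\xi$ and $\lambda$ are restricted as in Proposition \ref{restr}(3), and $c$ is non-resonant by Lemma \ref{nonres}.

If $c$ is a geodesic, $(R)$ holds on $\I$. If it is not, the maps $x_\pm$ are analytic and non-constant, so $x_\pm^{-1}(\Lambda)$ are closed null sets. Then $\I$ is a union of finitely many transverse intervals and finitely many intervals of arbitrarily small total length. Theorem \ref{main}(2) controls the zeros in the latter. It therefore suffices to prove the formula on an interval $J$ where $(R)$ holds. The limit is positive by Theorem \ref{main}(1), since $\omega_{\gamma_0}\equiv0$ on an exceptional arc.

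\subsection{The local limit}\label{local}
Let $\vartheta_\gamma$ be independent random variables, uniform on $\R/2\pi\Z$, and put
$$\FF_t(\zeta)=\sum_\gamma p_\gamma(t)^{1/2}\cos(\vartheta_\gamma+\omega_\gamma(t)\zeta).$$
Since $\sum p_\gamma<\infty$, this series converges in mean square in the Bergman space $\mathcal H$ of the disc $|\zeta|<2$. The process is stationary in $\zeta$. The characteristic function of $(\FF_t(0),\FF_t'(0))$ is $\mathcal J_t(a,b)$. As $J_0(y)=O(y^{-1/2})$, the variable $\FF_t(\zeta)$ has a bounded density for real $\zeta$, uniformly in $t\in J$.

Bulinskaya's lemma \cite[Ch.~1]{AW} states that a $C^1$ process with uniformly bounded one-dimensional densities almost surely has no tangency with a given level. So, for each $u\in\R$, almost surely all solutions of $\FF_t=u$ in $[0,1]$ are simple and interior. Let $Z_t(u)$ be their number.

Let $r>0$ be small and $|\zeta|\leq2r\lambda$. Then
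$$e^{sB(t+h\zeta,x)}=m_\zeta(t,x)e^{sB(t,x)},\qquad |m_\zeta|_3\leq Ce^{C|\zeta|},$$
because the exponent of $m_\zeta$ and its derivatives in $x$ are $O(|\zeta|)$. For $|\zeta|\le2$ we have $m_\zeta=e^{i\omega\zeta}+O(h)$. Applying $(R)$ to $m_\zeta$ and $m_{\bar\zeta}$, and integrating in $\zeta$, we obtain
$$\lim_{\eta\to0}\limsup_{\lambda\to\infty}\int_J\Big\|f(t+h\zeta)-\sum_{w_\gamma>\eta}p_\gamma^{1/2}\cos(\lambda B_\gamma+\omega_\gamma\zeta)\Big\|^2_{\mathcal H}dt=0 .$$

Choose $t$ uniformly at random in $J$. By non-resonance, \eqref{RL} and Weyl's criterion, any finite family of the phases $\lambda B_\gamma(t)$ becomes uniformly distributed and independent of $t$. Hence $f(t+h\,\cdot)$ converges in law to $\FF_t$ in $\mathcal H$. Among functions real on the real axis, the number of zeros in $[0,1]$ is locally constant near a function whose zeros there are simple and interior. Therefore
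\begin{equation}\label{law}
n(t):=\#\{\text{zeros of $f$ in }[t,t+h]\}\quad\text{converges in law to }Z_t(0).
\end{equation}

\subsection{Non-concentration of zeros}\label{nonconc}
To pass to expectations, we must show that few zeros lie in a set of small measure. Property $(R)$, with one fixed $\eta$, gives $\int_J|f(t+h\zeta)|^2dt\leq Ce^{C|\zeta|}$ for $|\zeta|\leq2r\lambda$. For a large constant $A$, the mean value inequality on unit discs then shows that
$$M(t)=\sup_{|\zeta|\leq r\lambda}e^{-A|\zeta|}|f(t+h\zeta)|\qquad\text{satisfies}\qquad\int_JM^2\leq C .$$
For large $L$, consider the relatively open set
$$\mathcal B_L=\{t\in J:\ M(t)>L\ \text{ or }\ |f(t)|<1/L\}.$$
By Chebyshev's inequality and the bounded density of $\FF_t(0)$, we have $\limsup_\lambda|\mathcal B_L|\leq C/L$.

If $t\in J\setminus\mathcal B_L$ and $1\leq y\leq r\lambda/3$, Jensen's formula shows that $f$ has at most $3Ay+2\log L$ zeros within distance $yh$ of $t$. In particular $n\leq C_3\log L$ on $J\setminus\mathcal B_L$.

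Now consider a component of $\mathcal B_L$, of length $b$. For large $L$ and $\lambda$, it has an endpoint in $J\setminus\mathcal B_L$, and $b+h\leq r/3$. The zeros counted by $n(t)$ for $t$ in this component lie within $b+h$ of that endpoint. Each is counted for a set of $t$ of measure at most $\min(b,h)$. The integral of $n$ over the component is thus at most
$$\min(b,h)\big(3A(\lambda b+1)+2\log L\big)\leq Cb\log L .$$
Summing over the components gives
$$\limsup_{\lambda\to\infty}\int_J(n-C_3\log L)_+\,dt\leq C\,\frac{\log L}L .$$
With \eqref{law}, and letting $L\to\infty$, this yields $\int_Jn\,dt\to\int_J\E Z_t(0)\,dt$. Finally, $\lambda\int_Jn\,dt$ differs from the number of zeros in $J$ by at most the number of zeros within $h$ of the endpoints. That number is $o(\lambda)$ by Theorem \ref{main}(2).

\subsection{The constant}
It remains to check that $\E Z_t(0)=\kappa(t)$. By Jensen's formula,
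$$Z_t(u)\leq C\log\Big(\sup_{|\zeta|\leq3/2}|\FF_t(\zeta)-u|\Big/|\FF_t(0)-u|\Big).$$
The right side is bounded in mean square, locally uniformly in $u$. Since $Z_t$ is almost surely constant near any given $u$, the function $u\mapsto\E Z_t(u)$ is continuous. The area formula, stationarity, and the identity $\pi|y|=\int(1-\cos by)b^{-2}db$ give
\begin{align*}
\int e^{iau}\,\E Z_t(u)\,du&=\E\big(e^{ia\FF_t(0)}|\FF_t'(0)|\big)\\
&=\frac1\pi\int\frac{\mathcal J_t(a,0)-\mathcal J_t(a,b)}{b^2}\,db .
\end{align*}
Single out six factors of $\mathcal J_t$. Each of them, and the product of all the others, has bounded derivatives up to order two. Two derivatives in $b$ leave four of the six untouched, so $|\mathcal J_t|+|\partial_b^2\mathcal J_t|\leq C(1+|a|)^{-2}$. As $\mathcal J_t$ is even in $b$, the double integral defining $\kappa$ converges absolutely. Fourier inversion at $u=0$ completes the proof of Theorem \ref{asymp}. $\square$

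\subsection{Symmetric geodesics and open questions}\label{last}
Let $c$ be a geodesic segment on which $(R)$ holds but which is not $\xi$-NS. By the proof of Lemma \ref{nonres}, the relations come from disjoint pairs $\{\gamma,\gamma_1\}$ for which $B_{\gamma_1}\mp B_\gamma$ is a constant $k$. The lower sign occurs for at most one pair.

Take a sequence $\lambda\to\infty$ along which every $\lambda k$ converges modulo $2\pi$, say to $\theta$. Then \S\ref{local} and \S\ref{nonconc} apply with the constraints $\vartheta_{\gamma_1}=\pm\vartheta_\gamma+\theta$. Indeed, a pair with the upper sign merges into one wave of amplitude $p_\gamma^{1/2}|1+e^{k/2+i\theta}|$. This is non-zero, because $k=0$ forces $\theta=0$, so the densities remain bounded. Along the sequence, $N_c(\lambda)/\lambda$ therefore converges to $\int_\I\E Z_t(0)\,dt$, computed for the constrained process.

We end with two questions that the method leaves open.
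\begin{itemize}
\item Does $(R)$ hold on half-trapped geodesics for all $\xi$ when $\delta\geq3/4$? This would remove case (2) from Theorem \ref{asymp}. The loss occurs in Lemma \ref{glance} at $\rho=h^{1/2}$, where our bound is $h^{3/4-d}\log\lambda$.
\item Does the upper bound $N_c(\lambda)=O(\lambda)$ hold on $C^\infty$ arcs?
\end{itemize}

\end{document}
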